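\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{0}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\NC}{N_{\mathbb{C}}}

\begin{document}

\begin{center}
{\Large A short proof of the central limit theorem for the Fourier transform
of random fields}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\textbf{Abstract.} Peligrad and Zhang showed that the Fourier transform of a
regular stationary random field, with a commuting filtration and one ergodic
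shift, is asymptotically Gaussian at almost every frequency. We give a short
proof of their theorem in every dimension, for cubes and for unrestricted
rectangles. It uses no theorem of Carleson type and quotes no central limit
theorem. Asymptotic normality comes from one Taylor expansion over blocks of
fixed length, applied to each direction in turn. Apart from textbook facts, the
only input is the Fej\'er--Lebesgue theorem in several variables, which is
itself a special case of the result.

\section{Introduction}

Let $(X_{\bu})_{\bu\in Z^{d}}$ be a strictly stationary field of centered,
square integrable random variables. Its discrete Fourier transform and its
periodogram are
\[
S_{\bn}(\bt)=\sum_{\mathbf{1}\leq\bu\leq\bn}\e^{\ii\bu\cdot\bt}X_{\bu},
\qquad
I_{\bn}(\bt)=\frac{|S_{\bn}(\bt)|^{2}}{(2\pi)^{d}|\bn|},
\qquad \bt\in I=[-\pi,\pi)^{d}.
\]
Here $|\bn|=n_{1}\cdots n_{d}$, and inequalities and minima of vectors are taken
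coordinatewise.

For $d=1$, Peligrad and Wu (2010) found that ergodicity and regularity suffice
for $S_{n}(t)/\sqrt{n}$ to be asymptotically normal at almost every $t$.
Peligrad and Zhang (2019) extended this to fields with a commuting filtration.
They construct an approximating martingale from Fefferman's multidimensional
version of Carleson's theorem. They then prove that this martingale is
asymptotically normal by combining the theorem of Peligrad and Wu, a central
limit theorem for martingale arrays, and two laws of large numbers for
triangular arrays.

The proof given here needs none of these results. It rests on the following
observation. A single martingale difference has a random conditional variance.
In our situation, however, a normalized block of $m$ differences has a
conditional variance which is nearly constant in $L_{1}$, where $m$ is large but
fixed. The blocks can therefore be removed from the characteristic function one
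at a time, as if they were independent. The error is bounded in terms of the
joint law of only $m$ variables. Hence the bound passes to limits in
distribution, and it is unaffected by the rotation from one block to the next.
The resulting lemma supplies both the first step and the general step of an
induction on the number of directions. Parseval's identity and the
Fej\'er--Lebesgue theorem then carry the conclusion from martingales to the
field.

Section 2 sets up the notation. Section 3 contains a formula for the spectral
density, the main theorem and its proof. Section 4 has two examples, which the
proof does not use. The lemma on blocks is proved in Section 5.

Several of the ideas have precedents. Cohen and Conze (2013a) removed Carleson's
theorem from the proof for sequences and treated $K$-systems. Our approximation
step is a variant of their Hilbert space argument; see also Lemma 1.4 in Cohen
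and Conze (2013b). The formula for the spectral density is that of Lifshits and
Peligrad (2015) and Peligrad and Zhang (2019). Voln\'y (2015) observed that
summation in an ergodic direction makes finitely many rows of a martingale
difference field asymptotically independent and Gaussian. He used this fact and
a blocking argument to verify the hypotheses of McLeish's theorem for unrotated
sums, and the induction of Peligrad and Zhang follows the same plan. We keep his
observation but feed it directly into the characteristic function. That
computation is the classical one of Lindeberg and L\'evy, whose method was
applied to blocks of a stationary sequence by Dedecker and Merlev\`ede (2002).
The eigenvalue condition in Proposition \ref{mart} appears, for sequences, in
Cuny et al. (2013). Recently Bj\"orklund (2026) proved a related theorem under a
different hypothesis, completely positive entropy, using a lexicographic
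filtration and McLeish's theorem.

\section{Preliminaries}

\textbf{Spectral density and Fej\'er means}

\bigskip

Random variables are complex valued, $\langle Y,Y'\rangle=E(Y\overline{Y'})$ and
$\|Y\|^{2}=E|Y|^{2}$. Convergence in distribution is written $\Rightarrow$. We
denote by $\NC(\sigma^{2})$ the law of a variable $W$ whose real and imaginary
parts are independent and $N(0,\sigma^{2}/2)$. Equivalently,
$E\e^{\ii\re(zW)}=\e^{-|z|^{2}\sigma^{2}/4}$ for all $z\in\mathbb{C}$.

A centered stationary field $(Y_{\bu})$ has spectral density $f$ if
\[
\langle Y_{\bu},Y_{\bz}\rangle=\int_{I}\e^{-\ii\bu\cdot\bx}f(\bx)\,\mathrm{d}\bx
\quad\text{for all }\bu\in Z^{d}.
\]
For real fields $f$ is even, so the sign in the exponent does not matter. For
complex fields the opposite sign would replace $f(\bt)$ by $f(-\bt)$ in all
statements. Define the Fej\'er means of an integrable function $g$ by
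\[
K_{\bn}g(\bt)=\frac{1}{(2\pi)^{d}|\bn|}\int_{I}
\Big|\sum_{\mathbf{1}\leq\bu\leq\bn}\e^{\ii\bu\cdot(\bt-\bx)}\Big|^{2}
g(\bx)\,\mathrm{d}\bx .
\]
Expanding the square gives
\begin{equation}
\frac{1}{|\bn|}\Big\|\sum_{\mathbf{1}\leq\bu\leq\bn}\e^{\ii\bu\cdot\bt}Y_{\bu}
\Big\|^{2}=(2\pi)^{d}K_{\bn}f(\bt).\label{var}
\end{equation}
The Fej\'er--Lebesgue theorem states that $K_{\bn}g(\bt)\to g(\bt)$ for almost
every $\bt$ in each of the following cases:

\begin{itemize}
\item[(F1)] $g$ is integrable, $\bn=(n,\dots,n)$ and $n\to\infty$;

\item[(F2)] $|g|(\ln^{+}|g|)^{d-1}$ is integrable and $\min_{j}n_{j}\to\infty$.
\end{itemize}

\noindent These results go back to Marcinkiewicz and Zygmund (1939) and to
Jessen et al. (1935), respectively. For general $d$ see Chapter XVII of Zygmund
(1959), or Weisz (2012).

\bigskip

\textbf{The field and its filtration}

\bigskip

Let $P$ be a shift invariant probability on $\Omega=R^{Z^{d}}$, with coordinates
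$\xi_{\bu}$. The space $L_{2}=L_{2}(\Omega,P)$ is separable. Let
$\mathbf{e}_{j}$ be the $j$-th unit vector and $T_{j}$ the shift given by
$\xi_{\bu}\circ T_{j}=\xi_{\bu+\mathbf{e}_{j}}$. Put $U_{j}Y=Y\circ T_{j}$ and
$U^{\bu}=U_{1}^{u_{1}}\cdots U_{d}^{u_{d}}$. The field under study is
$X_{\bu}=U^{\bu}X_{\bz}$, where $X_{\bz}\in L_{2}$.

Write $\mathcal{F}_{\bu}=\sigma(\xi_{\bv}:\bv\leq\bu)$ and
$E_{\bu}=E(\,\cdot\,|\mathcal{F}_{\bu})$. The filtration is \textit{commuting} if
\begin{equation}
E_{\bu}E_{\bv}=E_{\bu\wedge\bv}\quad\text{for all }\bu,\bv\in Z^{d}.\label{comm}
\end{equation}
The variable $X_{\bz}$ is \textit{regular} if
$E(X_{\bz}|\bigcap_{k}\mathcal{F}_{\bu-k\mathbf{e}_{j}})=0$ for all $\bu$ and
$j$. By reverse martingale convergence, this means that
\begin{equation}
\lim_{k\to\infty}\|E_{\bu-k\mathbf{e}_{j}}X_{\bz}\|=0
\quad\text{for all }\bu\in Z^{d},\ 1\leq j\leq d.\label{reg}
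\end{equation}
This is the condition in Section 4 of Peligrad and Zhang. If $X_{\bz}$ is
$\mathcal{F}_{\bz}$-measurable, then $E_{\bv}X_{\bz}=E_{\bv\wedge\bz}X_{\bz}$,
so it is enough to assume (\ref{reg}) for $\bu=\bz$. That is the form they use
for $d=2$; see also Example \ref{exreg}. We do not assume that $X_{\bz}$ is
$\mathcal{F}_{\bz}$-measurable.

\bigskip

\textbf{Martingale differences in one direction}

\bigskip

Let $\mathcal{G}_{k}^{j}=\sigma(\xi_{\bv}:v_{j}\leq k)$ and
$Q_{k}^{j}=E(\,\cdot\,|\mathcal{G}_{k}^{j})$. By stationarity,
$U^{\bu}Q_{k}^{j}=Q_{k+u_{j}}^{j}U^{\bu}$. Consider the closed subspaces
\[
H_{j}=(Q_{0}^{j}-Q_{-1}^{j})L_{2},\qquad H=H_{1}\cap\dots\cap H_{d}.
\]
For a given frequency $\bt$, which we omit from the notation, define the
commuting operators
\[
V_{j}=\e^{\ii t_{j}}U_{j},\qquad
A_{j,n}=\frac{1}{\sqrt{n}}\sum_{k=1}^{n}V_{j}^{k},\qquad
A_{\bn}=A_{d,n_{d}}\cdots A_{1,n_{1}}.
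\]
Thus $A_{\bn}X_{\bz}=S_{\bn}(\bt)/\sqrt{|\bn|}$. If $y\in H_{j}$, then
$(V_{j}^{k}y)_{k}$ is a sequence of martingale differences for
$(\mathcal{G}_{k}^{j})_{k}$, and hence is orthogonal. The other shifts commute
with $Q_{k}^{j}$. Therefore
\begin{equation}
\|A_{j,n}y\|=\|y\|\ \text{ for }y\in H_{j},\qquad
V_{\ell}H_{j}=H_{j}\ \text{ for }\ell\neq j.\label{iso}
\end{equation}

\section{Results and proofs}

\textbf{A formula for the spectral density}

\bigskip

Conditions (\ref{comm}) and (\ref{reg}) enter the argument only through the next
statement.

\begin{theorem}
\label{spec}Let the filtration be commuting and let $X_{\bz}\in L_{2}$ be
regular. There is a square integrable function $D:I\to H$ such that, for every
$h\in H$, the field $(U^{\bu}(X_{\bz}-h))_{\bu}$ has spectral density
$(2\pi)^{-d}\|D(\bt)-h\|^{2}$. In particular, $(X_{\bu})$ has spectral density
$f(\bt)=(2\pi)^{-d}\|D(\bt)\|^{2}$.
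\end{theorem}

\textbf{Proof of Theorem \ref{spec}.} By martingale convergence, $Q_{k}^{j}$ is
the strong limit of $E_{\bu}$ when $u_{j}=k$ and the other coordinates increase
to infinity. Passing to the limit in (\ref{comm}) shows that the projections
$Q_{k}^{j}$ commute and that $Q_{u_{1}}^{1}\cdots Q_{u_{d}}^{d}=E_{\bu}$. Hence
$\mathcal{P}_{\bu}=\prod_{j}(Q_{u_{j}}^{j}-Q_{u_{j}-1}^{j})$ is the orthogonal
projection onto $U^{\bu}H$, and these subspaces are mutually orthogonal. For
positive integers $a,b$, telescoping gives
\[
\sum_{\bu\in(-a,b]^{d}}\mathcal{P}_{\bu}X_{\bz}
=\prod_{j=1}^{d}(Q_{b}^{j}-Q_{-a}^{j})X_{\bz}
=E_{(b,\dots,b)}X_{\bz}+\sum_{\bv}\pm E_{\bv}X_{\bz},
\]
where $\bv$ runs over the points of $\{-a,b\}^{d}$ with at least one coordinate
equal to $-a$. The norm $\|E_{\bv}X_{\bz}\|$ is nondecreasing in $\bv$, so by
(\ref{reg}) the last sum tends to $0$ as $a\to\infty$. Letting then
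$b\to\infty$, we obtain an orthogonal expansion
\[
X_{\bz}=\sum_{\bu\in Z^{d}}U^{\bu}h_{\bu},\qquad h_{\bu}\in H,\qquad
\sum_{\bu}\|h_{\bu}\|^{2}<\infty .
\]
The series $D(\bt)=\sum_{\bu}\e^{-\ii\bu\cdot\bt}h_{\bu}$ converges in the
Hilbert space $L_{2}(I;H)$, and by Parseval's identity
\[
\langle X_{\bv},X_{\bz}\rangle=\sum_{\bu}\langle h_{\bu},h_{\bu+\bv}\rangle
=\frac{1}{(2\pi)^{d}}\int_{I}\e^{-\ii\bv\cdot\bt}\|D(\bt)\|^{2}\,\mathrm{d}\bt .
\]
Subtracting $h\in H$ from $X_{\bz}$ changes only the coefficient $h_{\bz}$, and
replaces $D$ by $D-h$. \ $\square$

\bigskip

The main result is the theorem of Peligrad and Zhang, in arbitrary dimension.

\begin{theorem}
\label{CLT}Let the filtration be commuting, let $X_{\bz}\in L_{2}$ be regular,
and let at least one of $T_{1},\dots,T_{d}$ be ergodic. Then, for almost every
$\bt\in I$,
\begin{equation}
\frac{1}{\sqrt{|\bn|}}\big(\re S_{\bn}(\bt),\im S_{\bn}(\bt)\big)
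\Rightarrow(N_{1},N_{2})\label{clt}
\end{equation}
as $\bn=(n,\dots,n)$ and $n\to\infty$. Here $N_{1},N_{2}$ are independent
centered normal variables with variance $2^{d-1}\pi^{d}f(\bt)$. If
$f(\ln^{+}f)^{d-1}$ is integrable, then for almost every $\bt$ the convergence
(\ref{clt}) holds as $\min_{j}n_{j}\to\infty$.
\end{theorem}

In both cases the continuous mapping theorem gives
$I_{\bn}(\bt)\Rightarrow\frac{1}{2}f(\bt)\chi^{2}(2)$.

\bigskip

\textbf{Proof of Theorem \ref{CLT}.} Number the directions so that $T_{1}$ is
ergodic. By Theorem \ref{spec}, we have to show that
$A_{\bn}X_{\bz}\Rightarrow\NC(\|D(\bt)\|^{2})$. We first reduce this to the case
of a variable in $H$. Both assertions are treated together: $\bn$ grows as in
(F1) for the first, and as in (F2) for the second.

\bigskip

\textbf{Reduction to martingale differences}

\bigskip

Fix a countable dense subset $C$ of $H$. For $h\in C$, the function
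$g_{h}=\|D(\cdot)-h\|^{2}$ is at most $2(2\pi)^{d}f+2\|h\|^{2}$. So $g_{h}$ is
integrable, and it satisfies the integrability condition in (F2) whenever $f$
does. By (\ref{var}), Theorem \ref{spec} and the Fej\'er--Lebesgue theorem,
almost every $\bt$ satisfies
\begin{equation}
\|A_{\bn}(X_{\bz}-h)\|^{2}=K_{\bn}g_{h}(\bt)\to\|D(\bt)-h\|^{2}
\quad\text{for all }h\in C.\label{approx}
\end{equation}
A unitary operator on a separable space has at most countably many eigenvalues.
Hence, for almost every $\bt$, the number $\e^{-2\ii t_{1}}$ is not an
eigenvalue of $U_{1}$.

Fix $\bt$ with these two properties. Proposition \ref{mart} below gives
$A_{\bn}h\Rightarrow\NC(\|h\|^{2})$ for $h\in C$. Since
$|\e^{\ii x}-\e^{\ii x'}|\leq|x-x'|$, it follows from (\ref{approx}) that, for
every $z\in\mathbb{C}$,
\[
\limsup_{\bn}\big|E\e^{\ii\re(zA_{\bn}X_{\bz})}-\e^{-|z|^{2}\|h\|^{2}/4}\big|
\leq|z|\,\|D(\bt)-h\|.
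\]
Letting $h\to D(\bt)$ within $C$ gives the theorem. It remains to prove the
proposition.

\bigskip

\textbf{Summing in one direction at a time}

\begin{proposition}
\label{mart}Suppose that $T_{1}$ is ergodic and that $\e^{-2\ii t_{1}}$ is not
an eigenvalue of $U_{1}$. Then, for $1\leq j\leq d$ and every
$h\in H_{1}\cap\dots\cap H_{j}$,
\[
A_{j,n_{j}}\cdots A_{1,n_{1}}h\Rightarrow\NC(\|h\|^{2})
\quad\text{as }\min(n_{1},\dots,n_{j})\to\infty .
\]
\end{proposition}

Proof. We use induction on $j$. Each step is an application of Lemma \ref{block}
of Section 5, with $\sigma=\|h\|$.

For $j=1$, take $y_{r}=h$ for all $r$, and $W_{k}=V_{1}^{k}h$. Then, in $L_{1}$,
\begin{align*}
\frac{1}{m}\sum_{k=1}^{m}|W_{k}|^{2}
&=\frac{1}{m}\sum_{k=1}^{m}U_{1}^{k}|h|^{2}\to\sigma^{2},\\
\frac{1}{m}\sum_{k=1}^{m}W_{k}^{2}
&=\frac{1}{m}\sum_{k=1}^{m}(\e^{2\ii t_{1}}U_{1})^{k}(h^{2})\to0 .
\end{align*}
Indeed, the fixed vectors of $U_{1}$ in $L_{2}$ are the constants, and the only
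fixed vector of $\e^{2\ii t_{1}}U_{1}$ is $0$. Von Neumann's ergodic theorem
gives the limits of both averages on $L_{2}$. These limits extend to $L_{1}$ by
density, because the averages are contractions of $L_{1}$. So the lemma applies.

Now let $j\geq2$, and take any sequence of indices $(n_{1},\dots,n_{j})$,
depending on $r$, whose minimum tends to infinity. Put
\[
R_{r}=A_{j-1,n_{j-1}}\cdots A_{1,n_{1}},\qquad y_{r}=R_{r}h .
\]
By (\ref{iso}), $y_{r}\in H_{j}$ and $\|y_{r}\|=\sigma$. For
$z_{1},\dots,z_{m}\in\mathbb{C}$, the variable $\sum_{k}z_{k}V_{j}^{k}h$ belongs
to $H_{1}\cap\dots\cap H_{j-1}$, again by (\ref{iso}). Its terms are orthogonal
because $h\in H_{j}$. The induction hypothesis therefore gives
\[
\sum_{k=1}^{m}z_{k}V_{j}^{k}y_{r}=R_{r}\Big(\sum_{k=1}^{m}z_{k}V_{j}^{k}h\Big)
\Rightarrow\NC\Big(\sigma^{2}\sum_{k=1}^{m}|z_{k}|^{2}\Big).
\]
By the Cram\'er--Wold device,
$(V_{j}y_{r},\dots,V_{j}^{m}y_{r})\Rightarrow(W_{1},\dots,W_{m})$, where the
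$W_{k}$ are independent with law $\NC(\sigma^{2})$. As $E|W_{k}|^{2}=\sigma^{2}$
and $EW_{k}^{2}=0$, condition (\ref{lln}) of the lemma is the ordinary law of
large numbers. Hence $A_{j,n_{j}}y_{r}\Rightarrow\NC(\sigma^{2})$. \ $\square$

\section{Examples}

The first example shows that every proof of Theorem \ref{CLT} must use or
reprove (F1) and (F2).

\begin{example}
(Gaussian linear field) Let $g\geq0$ be integrable on $I$, and write
$\sqrt{g(\bt)}=\sum_{\bu}a_{\bu}\e^{-\ii\bu\cdot\bt}$ in $L_{2}(I)$. Let the
$\xi_{\bu}$ be independent and standard normal, and put
$X_{\bz}=\sum_{\bu}a_{\bu}\xi_{\bu}$. Theorem \ref{CLT} applies, with
$(2\pi)^{d}f=g$. For Gaussian vectors, convergence in distribution implies
convergence of second moments. Thus (\ref{clt}) and (\ref{var}) give
$K_{\bn}g(\bt)\to g(\bt)$.
\end{example}

The second example shows that, for fields which are not adapted, it is not
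enough to assume regularity at $\bu=\bz$.

\begin{example}
\label{exreg}(A field which is not adapted) Let $d=2$ and
$\xi_{\bu}=\zeta_{u_{2}}$, where the $\zeta_{k}$ are independent and standard
normal. The filtration is commuting and $T_{2}$ is ergodic. The variable
$X_{\bz}=\zeta_{1}$ has $E_{\bz}X_{\bz}=0$, so it satisfies (\ref{reg}) for
$\bu=\bz$. But $X_{k,0}=X_{\bz}$ for all $k$, and the field has no spectral
density.
\end{example}

\section{Supplementary results}

In this section the frequency $\bt$ and the direction $j$ are arbitrary and
fixed. We write $V$, $A_{n}$ and $\mathcal{G}_{k}$ for $V_{j}$, $A_{j,n}$ and
$\mathcal{G}_{k}^{j}$. The shift $T_{j}$ need not be ergodic.

\begin{lemma}
\label{block}Let $y_{r}\in H_{j}$ and $\|y_{r}\|=\sigma$ for $r\geq1$. Suppose
that, for every $m$,
\[
(Vy_{r},\dots,V^{m}y_{r})\Rightarrow(W_{1},\dots,W_{m})\quad\text{as }r\to\infty,
\]
where $E|W_{k}|^{2}=\sigma^{2}$ for all $k$ and
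\begin{equation}
\frac{1}{m}\sum_{k=1}^{m}|W_{k}|^{2}\to\sigma^{2},\qquad
\frac{1}{m}\sum_{k=1}^{m}W_{k}^{2}\to0\qquad\text{in }L_{1}.\label{lln}
\end{equation}
Then $A_{n_{r}}y_{r}\Rightarrow\NC(\sigma^{2})$ for every sequence
$n_{r}\to\infty$.
\end{lemma}

Proof. For $z\in\mathbb{C}$, the variables $zy_{r}$ satisfy the hypotheses with
$zW_{k}$ and $|z|\sigma$. So it suffices to prove that
$E\exp(\ii\re A_{n_{r}}y_{r})\to\e^{-\sigma^{2}/4}$.

Fix $m$ and put
\[
B_{r}=A_{m}y_{r},\qquad
\Delta_{r}=\Big|\frac{1}{m}\sum_{k=1}^{m}|V^{k}y_{r}|^{2}-\sigma^{2}\Big|
+\Big|\frac{1}{m}\sum_{k=1}^{m}(V^{k}y_{r})^{2}\Big| .
\]
Let $p=\lfloor n_{r}/m\rfloor$, with $r$ so large that $p>\sigma^{2}$. Split
$\re A_{pm}y_{r}$ into the blocks
\[
\eta_{b}=\frac{1}{\sqrt{pm}}\sum_{k=bm+1}^{bm+m}\re V^{k}y_{r},
\qquad 0\leq b<p .
\]
The terms are martingale differences, and $2(\re w)^{2}=|w|^{2}+\re(w^{2})$.
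Hence $E(\eta_{b}|\mathcal{G}_{bm})=0$ and
\[
E(\eta_{b}^{2}|\mathcal{G}_{bm})=\frac{1}{2pm}\sum_{k=bm+1}^{bm+m}
E\big(|V^{k}y_{r}|^{2}+\re\big((V^{k}y_{r})^{2}\big)\,\big|\,\mathcal{G}_{bm}\big).
\]
The vector $(V^{bm+k}y_{r})_{1\leq k\leq m}$ has the law of
$(V^{k}y_{r})_{1\leq k\leq m}$ multiplied by a constant of modulus one. Such a
factor changes neither $\Delta_{r}$ nor $|B_{r}|$. Therefore, with
$c=1-\sigma^{2}/(4p)$, Taylor's inequality
$|\e^{\ii x}-1-\ii x+x^{2}/2|\leq x^{2}\min(1,|x|)$ gives
\[
E\big|E(\e^{\ii\eta_{b}}|\mathcal{G}_{bm})-c\big|\leq\frac{\varepsilon_{r}}{p},
\qquad
\varepsilon_{r}=\frac{1}{4}E\Delta_{r}
+E\Big(|B_{r}|^{2}\min\Big(1,\frac{|B_{r}|}{\sqrt{p}}\Big)\Big).
\]
Let $\varphi_{0}=1$ and $\varphi_{b}=E\exp(\ii(\eta_{0}+\dots+\eta_{b-1}))$. The
exponent is $\mathcal{G}_{bm}$-measurable, so
$|\varphi_{b+1}-c\varphi_{b}|\leq\varepsilon_{r}/p$. Since $0\leq c\leq1$,
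iterating yields
\begin{equation}
\big|E\exp(\ii\re A_{pm}y_{r})-c^{p}\big|\leq\varepsilon_{r}.\label{key}
\end{equation}

Now let $r\to\infty$, keeping $m$ fixed. Then $p\to\infty$ and
$c^{p}\to\e^{-\sigma^{2}/4}$. By orthogonality,
\[
\|A_{n_{r}}y_{r}-A_{pm}y_{r}\|^{2}=2\sigma^{2}\big(1-\sqrt{pm/n_{r}}\big)\to0 .
\]
The nonnegative variables $Z_{r}=\sum_{k=1}^{m}|V^{k}y_{r}|^{2}$ converge in
distribution and have the same finite mean as their limit. They are therefore
uniformly integrable (Billingsley, 1999, Theorem 3.6). Because
$|B_{r}|^{2}\leq Z_{r}$, the second term of $\varepsilon_{r}$ tends to $0$.
Because $\Delta_{r}\leq\sigma^{2}+2Z_{r}$, we may pass to the limit in
$E\Delta_{r}$. So (\ref{key}) gives
\begin{multline*}
\limsup_{r\to\infty}\big|E\exp(\ii\re A_{n_{r}}y_{r})-\e^{-\sigma^{2}/4}\big|\\
\leq\frac{1}{4}E\Big|\frac{1}{m}\sum_{k=1}^{m}|W_{k}|^{2}-\sigma^{2}\Big|
+\frac{1}{4}E\Big|\frac{1}{m}\sum_{k=1}^{m}W_{k}^{2}\Big| .
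\end{multline*}
By (\ref{lln}), the right side tends to $0$ as $m\to\infty$. \ $\square$

\end{document}
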